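\documentclass[conference,a4paper]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The Optimal Length of Non-Adaptive Conflict Resolution with Multi-Packet Reception}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many time slots are needed to resolve conflicts non-adaptively on a multiple-access channel that can deliver $d$ packets at once. There are $n$ stations, of which at most $k$ have a packet. A slot delivers its packets if at most $d$ stations transmit in it, and a station falls silent once its packet is delivered. Let $t(n,k,d)$ be the length of the shortest fixed schedule that always delivers every packet. We show that $t(n,k,d)=\Theta\bigl((k/d)\ln(en/k)\bigr)$ for all $1\le d<k\le n$.

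For $d=1$, the upper bound is due to Koml\'os and Greenberg (1985), and a parity argument gives the matching lower bound. De Bonis (2016) obtained the upper bound for general $d$, together with a lower bound that is smaller by a factor of order $\log(k/d)$. We close this gap. Our lower bound holds even if only one packet has to be delivered, and so it applies to every deterministic protocol without collision detection.
\end{abstract}

\section{Introduction}

We consider $n$ stations that share a slotted channel. At most $k$ of them are \emph{active}, each holding one packet, and no station knows which others are active. The channel has capacity $d$: if at most $d$ stations transmit in a slot, then all their packets are delivered, and otherwise all are lost. A station whose packet has been delivered stops transmitting. We want a short schedule, fixed in advance, that works for every set of active stations. One slot is enough when $k\le d$, so we assume $d<k$.

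\begin{definition}[Schedule, Blocked set]
A \emph{schedule} of length $N$ is a sequence of \emph{slots} $T_1,\ldots,T_N\subseteq[n]$. Given an active set $S$, let $S_0=S$, and let
\[
S_i=\begin{cases}
S_{i-1}\setminus T_i & \text{if } |S_{i-1}\cap T_i|\le d,\\
S_{i-1} & \text{otherwise.}
\end{cases}
\]
The schedule \emph{resolves} $S$ if $S_N=\emptyset$. Let $t(n,k,d)$ be the least length of a schedule that resolves every set of at most $k$ stations.

A nonempty set $S$ is \emph{blocked} if, for every $i$, either $S\cap T_i=\emptyset$ or $|S\cap T_i|>d$. Let $s(n,k,d)$ be the least length of a schedule that has no blocked set of size at most $k$.
\end{definition}

If the active set is blocked, then no packet is ever delivered. Hence $s(n,k,d)\le t(n,k,d)$.

The classical case is $d=1$. Koml\'os and Greenberg~\cite{KG} showed that $t(n,k,1)=O(k\ln(en/k))$. Lower bounds of the same order come from the work of Alon, Fachini and K\"orner~\cite{AFK} on locally thin families, and of Clementi, Monti and Silvestri~\cite{CMS} on selective families. The reason is parity: if two different sets of at most $k/2$ stations meet every slot with the same parity, then their symmetric difference is blocked. For $d\ge 2$ this argument fails, because a slot that is met twice still delivers its packets.

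De Bonis~\cite{DB} studied general $d$, and asked whether the length of the best schedule falls in proportion to the capacity. She proved that it falls at least that fast. A proof is included in the appendix.

\begin{proposition}[De Bonis]\label{prop:upper}
For $1\le d<k\le n$,
\[
t(n,k,d)=O\Bigl(\frac{k}{d}\ln\frac{en}{k}\Bigr).
\]
\end{proposition}

Her lower bound, obtained through a generalization of locally thin families, is smaller by a factor of order $\log(k/d)$. This leaves open whether capacity $d$ can save more than a factor of $d$. We show that it cannot.

\begin{theorem}[\textbf{Result}]\label{thm:main}
For all integers $1\le d<k\le n$,
\[
s(n,k,d)\ \ge\ \frac{k}{128\,d}\,\ln\frac{en}{k}.
\]
Thus $s(n,k,d)$ and $t(n,k,d)$ are both $\Theta\bigl((k/d)\ln(en/k)\bigr)$, with absolute implied constants.
\end{theorem}

The bound also covers adaptive protocols, as long as stations cannot tell a collision from silence. Given such a deterministic protocol, let $T_i$ be the set of stations that would transmit in slot $i$ after hearing nothing in the earlier slots. If the active set is blocked for $T_1,\ldots,T_N$, then nothing is heard in the first $N$ slots. So the first delivery already takes $\Omega((k/d)\ln(en/k))$ slots in the worst case.

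The theorem can be read as a statement about hypergraphs too, with slots as vertices and stations as edges. If $N<(k/128d)\ln(en/k)$, then every hypergraph with $N$ vertices and $n$ edges, of arbitrary sizes, has a nonempty collection of at most $k$ edges that covers each of its vertices more than $d$ times. By Proposition~\ref{prop:upper}, this is best possible up to the constant.

We do not determine the leading constant. Nor do we treat adaptive protocols that have collision detection, the setting of Greenberg and Winograd~\cite{GW}.

\subsection{Overview of our approach}

Write $L=\ln(en/k)$, and fix a schedule with much fewer than $kL/d$ slots. We have to find a blocked set of at most $k$ stations. For each slot we may choose either to avoid it completely or to overload it.

One way to choose is by density. A slot that contains less than about a $d/k$ fraction of the stations is cheap to avoid: we discard its stations. This device, making an inconvenient coordinate harmless by shrinking the population, is the one that Chakraborty \emph{et al.}~\cite{CRRS} and Bhandari and Radhakrishnan~\cite{BR} use against exceptional columns of a code. After all such slots are dealt with, at least $k$ stations remain, and every slot that still matters is dense among them. A random set of $k/4$ of these stations overloads each such slot except with probability $e^{-\Omega(d)}$. The slots that are missed can be repaired one at a time, at a cost of $d+1$ stations each.

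This works when $d$ is at least of order $\ln L$. For smaller $d$ it runs into the coupon collector problem. The number of missed slots is about $e^{-\Theta(d)}kL/d$, and there are too many to repair.

For small $d$ we therefore look for $d+1$ nearly disjoint groups, each of at most $j\approx k/d$ stations, that meet exactly the same slots. Call the set of slots that a group meets its \emph{pattern}. There are only $2^N$ patterns, so many groups share one. The difficulty is that these groups might all contain a common station, which counts only once towards overloading a slot. We can delete that station from every group, but this may change the patterns. Once we sort the groups by their new patterns, another common station may appear, and so on, up to $j$ times.

To keep track of these changes, it is enough to record how many members of the group lie in each slot. That costs up to $\log j$ bits per slot, which is the factor $\log(k/d)$ that we want to remove. A loss of the same kind appears in the bound of Cs\H{u}r\"os and Ruszink\'o~\cite{CR} for two disjoint subfamilies with equal unions.

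\subsubsection*{\textbf{What is new?}}
We follow all the changes of pattern with two bits per slot on average. Suppose that no pattern is shared by a well-spread collection of groups. Then the pattern of a group helps to guess one of its members, and by repeating this we can guess the whole group, provided that we always know the pattern of the part that is left.

To make that affordable, we reveal a random half of the group as a hint. As long as a slot contains a hinted station that has not yet been deleted, it certainly belongs to the pattern. The order of deletion may depend on the group in any way, but it is independent of the hint. So in each slot only a constant number of deletions are expected to come after the last hinted one, and only these need any further information. The hint gives away just half of the entropy of the group. The other half is too large to be guessed unless $N=\Omega(jL)$.

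The count of deletions after the last hinted station resembles the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}. We also delete stations in a randomized order, so that we need not pay for describing the order. This is the bits-back idea of Hinton and van Camp~\cite{HC}. Finding nearly disjoint sets inside a spread distribution is familiar from work on sunflowers~\cite{ALWZ}, although we need to control only single stations.

\section{Proof of the Result}

Throughout this section, $1\le d<k\le n$, $L=\ln(en/k)$, and $T_1,\ldots,T_N$ is a fixed schedule. Two elementary bounds dispose of the cases in which $L$ or $k/d$ is small. They are proved in the appendix.

\begin{proposition}\label{prop:easy}
If there is no blocked set of size at most $k$, then $N\ge k/d$ and $N\ge\log_2(n/d)$.
\end{proposition}

Both halves of the main argument produce a random set that is almost blocked. The next lemma turns such a set into a blocked one.

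\begin{lemma}[Repair Lemma]\label{lem:repair}
Suppose $N\le kL/(4d)$. Let $V\subseteq[n]$ be nonempty, and let $R$ be a random subset of $V$ with $\E|R|\le k/2$. Suppose that every slot $T_i$ that meets $V$ satisfies
\[
|T_i\cap V|\ge d+1
\quad\text{and}\quad
\Pr\bigl[|T_i\cap R|\le d\bigr]\le 1/L .
\]
Then there is a blocked set of size at most $k$.
\end{lemma}

\begin{proof}
If no slot meets $V$, then any single station of $V$ is a blocked set. Otherwise, for each slot $T_i$ that meets $V$ and has $|T_i\cap R|\le d$, add $d+1$ stations of $T_i\cap V$ to $R$. Call the result $S$. It is a nonempty subset of $V$. It has more than $d$ stations in every slot that meets $V$, and none in any other slot. So $S$ is always blocked. Also,
\[
\E|S|\le \frac k2+\frac{(d+1)N}{L}\le\frac k2+2d\cdot\frac{k}{4d}=k,
\]
and hence $|S|\le k$ for some outcome.
\end{proof}

When the capacity is large, discarding the stations of sparse slots is enough.

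\begin{lemma}[Pruning Lemma]\label{lem:prune}
Suppose that $k\ge 64d$, that $2\le L\le e^{3d}$, and that $N\le kL/(128d)$. Then there is a blocked set of size at most $k$.
\end{lemma}

\begin{proof}
Let $\theta=32d/k\le 1/2$. Start with $V=[n]$. While some slot satisfies $0<|T_i\cap V|<\theta|V|$, replace $V$ by $V\setminus T_i$. Each slot is used at most once, and $1-\theta\ge e^{-2\theta}$. So at the end
\[
|V|\ge n e^{-2\theta N}\ge n e^{-L/2}\ge n e^{-(L-1)}=k .
\]
Every slot that meets the final $V$ contains at least $\theta|V|\ge 32d$ of its stations.

Form $R$ by taking each station of $V$ independently with probability $k/(4|V|)$, so that $\E|R|=k/4$. If $T_i$ meets $V$, then $|T_i\cap R|$ is binomial with mean $\mu\ge\theta k/4=8d$. By the Chernoff bound,
\[
\Pr\bigl[|T_i\cap R|\le d\bigr]\le e^{-(7/8)^2\mu/2}\le e^{-3d}\le 1/L .
\]
Now apply Lemma~\ref{lem:repair}.
\end{proof}

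We turn to small capacities. For $A\subseteq[n]$, the \emph{pattern} of $A$ is
\[
W(A)=\{i\in[N]: T_i\cap A\ne\emptyset\}.
\]
We want many sets with one common pattern, no station being common to too many of them.

\begin{definition}[Ensemble]
A \emph{$(j,\kappa)$-ensemble} is a probability distribution on nonempty subsets of $[n]$ of size at most $j$ such that all sets in its support have the same pattern, and each station belongs to the random set with probability at most $1/\kappa$.
\end{definition}

The following lemma is the main step of the proof.

\begin{lemma}[Ensemble Lemma]\label{lem:ensemble}
Let $1\le j\le n$ be an integer and let $\kappa\ge1$. If
\[
N\ln 4< j\Bigl(\frac12\ln\frac nj-\ln\kappa\Bigr),
\]
then there is a $(j,\kappa)$-ensemble.
\end{lemma}

\begin{proof}
Suppose that there is none. For $Y\subseteq[N]$, let
\[
\cF_Y=\{A\subseteq[n]: 1\le|A|\le j,\ W(A)=Y\}.
\]
If $\cF_Y$ is nonempty, then under every distribution on $\cF_Y$ some station appears with probability more than $1/\kappa$. By the minimax theorem, there is a probability distribution $\omega_Y$ on $[n]$ such that
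\begin{equation}\label{eq:dual}
\omega_Y(A)\ge 1/\kappa\qquad\text{for every }A\in\cF_Y .
\end{equation}
If $\cF_Y$ is empty, let $\omega_Y$ be any distribution on $[n]$.

\emph{The experiment.}
Let $A$ be a uniformly random $j$-element subset of $[n]$. We delete its elements one at a time. Put $A_1=A$. For $u=1,\ldots,j$, choose $a_u$ from $\omega_{W(A_u)}$ conditioned on $A_u$, and put $A_{u+1}=A_u\setminus\{a_u\}$. This is well defined by~\eqref{eq:dual}. Let $\sigma=(a_1,\ldots,a_j)$. We write $P$ for the probability mass functions of this experiment. By~\eqref{eq:dual},
\begin{equation}\label{eq:order}
P(\sigma\mid A)=\prod_{u=1}^j\frac{\omega_{W(A_u)}(a_u)}{\omega_{W(A_u)}(A_u)}
\le\kappa^j\prod_{u=1}^j\omega_{W(A_u)}(a_u).
\end{equation}
Let the \emph{hint} $B$ be a uniformly random subset of $A$, independent of $\sigma$ given $A$.

Given $B$, the set $A$ is uniform among the $j$-element supersets of $B$. There are
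\[
\binom{n-|B|}{j-|B|}\ge\Bigl(\frac nj\Bigr)^{j-|B|}
\]
of these, and $\E|B|=j/2$. Therefore
\begin{equation}\label{eq:entropy}
\E\ln\frac1{P(A\mid B)}\ge\frac j2\ln\frac nj .
\end{equation}

\emph{The guesser.}
We now describe a randomized procedure that is given only $B$ and outputs a sequence $(x_1,\ldots,x_j)\in[n]^j$. In step $u$ it first builds a set $Y_u\subseteq[N]$, which is its guess for $W(A_u)$. Each $i\in[N]$ is handled by the first of these rules that applies.
\begin{enumerate}
\item If $T_i$ meets $B\setminus\{x_1,\ldots,x_{u-1}\}$, put $i$ in $Y_u$.
\item If $u>1$ and $x_{u-1}\notin T_i$, put $i$ in $Y_u$ exactly when $i\in Y_{u-1}$.
\item Decide whether $i\in Y_u$ by tossing a fair coin.
\end{enumerate}
It then draws $x_u$ from $\omega_{Y_u}$. Let $Q_B$ be the distribution of the output.

Fix an outcome $(\sigma,B)$ of the experiment. Suppose that the guesser has been right so far, that is, $x_v=a_v$ and $Y_v=W(A_v)$ for all $v<u$. Then Rule~1 gives correct answers in step $u$, because $B\setminus\{a_1,\ldots,a_{u-1}\}\subseteq A_u$. Rule~2 does too, because $a_{u-1}\notin T_i$ implies $A_u\cap T_i=A_{u-1}\cap T_i$. Let $q=q(\sigma,B)$ be the number of coins tossed in the run in which the guesser is right throughout. Then
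\[
Q_B(\sigma)\ge 2^{-q}\prod_{u=1}^j\omega_{W(A_u)}(a_u),
\]
and with~\eqref{eq:order} this gives
\begin{equation}\label{eq:ratio}
\frac{P(\sigma\mid A)}{Q_B(\sigma)}\le \kappa^j\,2^{q}.
\end{equation}

\emph{The number of coins.}
Fix $\sigma$ and a slot $T_i$. In the correct run, a coin is tossed for $i$ in step $u$ only if both of the following hold:
\begin{itemize}
\item $u=1$ or $a_{u-1}\in T_i$;
\item $B\cap A_u\cap T_i=\emptyset$.
\end{itemize}
Along the steps $u$ that satisfy the first condition, the numbers $|A_u\cap T_i|$ are strictly decreasing. Given $\sigma$, the hint is still a uniformly random subset of $A$, so the second condition has probability $2^{-|A_u\cap T_i|}$. The expected number of coins for $i$ is thus at most $\sum_{v\ge0}2^{-v}=2$. Summing over the slots,
\begin{equation}\label{eq:coins}
\E q\le 2N .
\end{equation}

\emph{Conclusion.}
The sequence $\sigma$ determines $A$, and it is independent of $B$ given $A$. So $P(\sigma\mid B)=P(A\mid B)\,P(\sigma\mid A)$. Since $Q_B$ is a probability distribution for each $B$, Jensen's inequality gives
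\[
\E\ln\frac{Q_B(\sigma)}{P(A\mid B)\,P(\sigma\mid A)}
\le\ln\E\frac{Q_B(\sigma)}{P(\sigma\mid B)}\le 0 .
\]
Combining this with \eqref{eq:entropy}, \eqref{eq:ratio} and \eqref{eq:coins}, we get
\begin{align*}
\frac j2\ln\frac nj
&\le\E\ln\frac1{P(A\mid B)}
\le\E\ln\frac{P(\sigma\mid A)}{Q_B(\sigma)}\\
&\le j\ln\kappa+N\ln4 .
\end{align*}
This contradicts the hypothesis of the lemma.
\end{proof}

Independent samples from an ensemble overload most slots of its pattern, and they avoid all other slots. This handles the remaining range.

\begin{lemma}[Replication Lemma]\label{lem:replicate}
Suppose that $k\ge 4d$, that $L\ge\max\{128,d\}$, and that $N\le kL/(128d)$. Then there is a blocked set of size at most $k$.
\end{lemma}

\begin{proof}
Let $j=\lfloor k/(4d)\rfloor\ge k/(8d)$ and $\kappa=L^3$. We have $\ln(n/j)\ge\ln(4n/k)\ge L$. Also $\ln\kappa\le L/4$, because $L\ge128$. Hence
\[
j\Bigl(\frac12\ln\frac nj-\ln\kappa\Bigr)\ge\frac{kL}{32d}>N\ln4,
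\]
and Lemma~\ref{lem:ensemble} provides a $(j,\kappa)$-ensemble. Let $Y$ be its pattern, and let $V$ be the union of the sets in its support. The slots that meet $V$ are exactly the $T_i$ with $i\in Y$.

Take independent samples $C_1,\ldots,C_{d+1}$ from the ensemble, and let $R$ be their union. Then $|R|\le(d+1)j\le k/2$.

Fix $i\in Y$. Every sample meets $T_i$, so
\[
1\le\sum_{a\in T_i\cap V}\Pr[a\in C_1]\le\frac{|T_i\cap V|}{\kappa}.
\]
Thus $|T_i\cap V|\ge L^3\ge d+1$. Let $b_u$ be the smallest element of $C_u\cap T_i$. The $b_u$ are independent, and each of them takes any given value with probability at most $1/\kappa$. If they are all distinct, then $|T_i\cap R|>d$. Therefore
\[
\Pr\bigl[|T_i\cap R|\le d\bigr]\le\binom{d+1}{2}\frac1\kappa\le\frac{d^2}{L^3}\le\frac1L .
\]
Now apply Lemma~\ref{lem:repair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a schedule of length $N<kL/(128d)$ has no blocked set of size at most $k$. By the first bound in Proposition~\ref{prop:easy}, $L>128$. By the second,
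\[
N\ge\log_2(n/d)\ge\ln(n/k)=L-1\ge L/2,
\]
and so $k>64d$.

If $L\le e^{3d}$, then Lemma~\ref{lem:prune} gives a blocked set of size at most $k$. If $L>e^{3d}$, then $L\ge d$, and Lemma~\ref{lem:replicate} gives one. In both cases we have a contradiction, which proves the lower bound. The last sentence of the theorem follows from Proposition~\ref{prop:upper} and the inequality $s(n,k,d)\le t(n,k,d)$.
\end{proof}

\appendix

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
Start with any set of $k$ stations. As long as the current set is nonempty, it is not blocked, so some slot contains between $1$ and $d$ of its stations. Delete those stations. That slot is now disjoint from the current set and cannot be used again. Hence $k\le dN$.

If $n>d\,2^N$, then some $d+1$ stations belong to exactly the same slots. They form a blocked set of size $d+1\le k$. Hence $n\le d\,2^N$.
\end{proof}

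\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For $d<h\le n$, we first build a schedule that reduces every active set of size at most $h$ to size at most $h/2$.

Consider a pair $S'\subseteq S\subseteq[n]$ with $|S|=h$ and $|S'|>h/2$. Call a slot \emph{good} for this pair if it meets $S'$ and contains at most $d$ stations of $S$. Form a slot by taking each station independently with probability $p=d/(20h)$. It misses $S'$ with probability at most $e^{-d/40}$. It contains more than $d$ stations of $S$ with probability at most
\[
\binom{h}{d+1}p^{d+1}
\le\frac{(d/20)^{d+1}}{(d+1)!}
\le\frac{d}{40}\Bigl(\frac{e}{20}\Bigr)^{d}
\le\frac{d}{80}\,e^{-d/40}.\]
So it fails to be good with probability at most $(1+d/80)e^{-d/40}\le e^{-d/80}$.

There are at most $2^h\binom nh\le(2en/h)^h$ pairs. By the union bound, some schedule of length
\[
\Bigl\lfloor\frac{80h}{d}\ln\frac{2en}{h}\Bigr\rfloor+1
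\]
has a good slot for every pair. Run it on an active set contained in a set $S$ of size $h$, and let $S'$ be the set of stations still active at the end. If $|S'|>h/2$, then a slot that is good for $(S',S)$ would have delivered the packet of a station in $S'$, which is impossible.

Now concatenate these schedules for $h=k,\lfloor k/2\rfloor,\lfloor k/4\rfloor,\ldots$, as long as $h>d$, and finish with the single slot $[n]$. The result resolves every set of at most $k$ stations. Since $h\ln(2en/h)$ is increasing for $h\le n$, its length is
\[
O\Bigl(\sum_{i\ge0}\frac{k}{2^i d}\ln\frac{2^{i+1}en}{k}\Bigr)
=O\Bigl(\frac kd\ln\frac{en}{k}\Bigr).\qedhere
\]
\end{proof}

\end{document}
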